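\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\CV}{\operatorname{CV}}

\title{Classifying simply connected wandering domains\\ by their singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benini, Evdoridou, Fagella, Rippon and Stallard proved that a simply connected wandering domain of an entire function is contracting, semi-contracting or eventually isometric, according to the behaviour of the hyperbolic derivative along an orbit. We show that the type is decided by an explicit series over the singular values that are visible from the orbit. Only their positions matter, and nothing is assumed about the degrees or about the number or nature of the singular values. The same data characterize strongly contracting and super-contracting domains. The main step is a sharp extension of Landau's theorem: if a self map $g$ of the unit disk fixes $0$, then its inverse continues to a starlike domain of conformal radius $|g'(0)|^2$. We also determine exactly which types are compatible with prescribed sets of critical values, and show that the analogous test with critical points is valid precisely when the degrees are bounded.
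\end{abstract}

\section{Introduction}

Let $f:\C\to\C$ be a transcendental entire function. Its \emph{Fatou set} is the largest open set on which the iterates $f^n$ form a normal family. If $U$ is a component of this set, we write $U_n$ for the component containing $f^n(U)$, and $U$ is a \emph{wandering domain} if the $U_n$ are all distinct. If $U$ is a simply connected wandering domain, then so is every $U_n$; see \cite[Section~3]{BEFRS}. For $z\in U$ we put $z_n=f^n(z)$. We denote by $\rho_V$ and $\dist_V$ the hyperbolic density and distance of a domain $V$, with curvature $-1$.

Benini, Evdoridou, Fagella, Rippon and Stallard \cite[Theorem~A]{BEFRS} proved that a simply connected wandering domain is of exactly one of three types. Consider the sequences $\dist_{U_n}(z_n,z_n')$, for $z,z'\in U$ with $z_n\ne z'_n$ for all $n$. Either they all tend to $0$ ($U$ is \emph{contracting}), or they all tend to positive limits that they never attain ($U$ is \emph{semi-contracting}), or they are all constant from some time on ($U$ is \emph{eventually isometric}). Moreover, in terms of the hyperbolic distortions
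\[
\lambda_n(z)=|f'(z_n)|\,\rho_{U_{n+1}}(z_{n+1})/\rho_{U_n}(z_n)
\]
along any one orbit,
\begin{equation}\label{old}
\begin{aligned}
U\text{ is contracting}&\iff \textstyle\sum_n(1-\lambda_n(z))=\infty,\\
U\text{ is eventually isometric}&\iff \lambda_n(z)=1\text{ for all large }n.
\end{aligned}
\end{equation}
They also showed that the Euclidean distance from $z_n$ to $\partial U_n$ has one of three behaviours (it stays away from $0$, tends to $0$, or does neither), independently of $z$, and that all nine combinations occur.

This work has been developed in several directions. Oscillating examples were constructed in \cite{ERS}, and multiply connected wandering domains of meromorphic functions were treated in \cite{Fer,FR}. Evdoridou, Mart\'i-Pete and Rempe \cite{EMR} showed that every sequence of finite Blaschke products occurs as the dynamics on an orbit of wandering domains. As far as we know, however, the test for contraction has remained the analytic one in \eqref{old}.

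For periodic components, contraction has a well-known geometric cause: every attracting or parabolic cycle of components contains a \emph{singular value}, by which we mean a critical or asymptotic value. Wandering domains have been related to singular values and their orbits in, for example, \cite{MR,BFJK}. It is natural to ask whether the singular values determine the type.

The classical estimates do not answer this. Let $\ell_n$ be the radius of the largest hyperbolic disk about $z_{n+1}$ on which the branch of $f^{-1}$ taking $z_{n+1}$ to $z_n$ exists. Landau's theorem (see Section~2) and Schwarz's Lemma give
\[
\tfrac12e^{-2\ell_n}\le 1-\lambda_n(z)\le 2e^{-\ell_n},
\]
and the two sides are of different orders. We close this gap by looking in all directions from $z_{n+1}$.

\begin{defn}[Visible singular values]
Suppose that $f'(z_n)\neq0$. Continue the branch of $f^{-1}$ taking $z_{n+1}$ to $z_n$ as far as possible along each geodesic ray of $U_{n+1}$ starting at $z_{n+1}$. The points reached form the \emph{star} $\Omega_n(z)$. If a ray leaves the star, the first point at which it does so is a singular value of $f$, which we call \emph{visible}. We denote the set of these points by $V_n(z)$. If $f'(z_n)=0$, we put $\Omega_n(z)=\emptyset$ and $V_n(z)=\{z_{n+1}\}$.
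\end{defn}

A set is \emph{separated} if its points are at hyperbolic distance at least $1$ from each other. We define
\begin{equation}\label{sigman}
\sigma_n(z)=\sup\Big\{\sum_{v\in E}e^{-2\dist_{U_{n+1}}(z_{n+1},v)}: E\subset V_n(z)\text{ is separated}\Big\}.
\end{equation}
Thus multiplicities are ignored, and a cluster of nearby singular values counts only once. We also write
\[
\ell_n(z)=\dist_{U_{n+1}}(z_{n+1},V_n(z))\quad\text{and}\quad
r_n(z)=\frac{\rho_{U_{n+1}}(z_{n+1})}{\rho_{\Omega_n(z)}(z_{n+1})},
\]
with $r_n(z)=0$ if the star is empty. Our main result is the following.

\begin{thmA}[Geometric classification theorem]
Let $U$ be a simply connected wandering domain of a transcendental entire function, and let $z$ be any point of $U$. Then
\begin{itemize}
\item[\rm(1)] $U$ is contracting if and only if $\sum_n\sigma_n(z)=\infty$;
\item[\rm(2)] $U$ is semi-contracting if and only if $\sum_n\sigma_n(z)<\infty$ and $V_n(z)\ne\emptyset$ for infinitely many $n$;
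\item[\rm(3)] $U$ is eventually isometric if and only if $V_n(z)=\emptyset$ for all large $n$.
\end{itemize}
Moreover, there is an absolute constant $C$ such that, for all $n\ge0$,
\begin{equation}\label{main}
r_n(z)\le\lambda_n(z)\le\sqrt{r_n(z)}\qquad\text{and}\qquad
C^{-1}\sigma_n(z)\le1-\lambda_n(z)\le C\sigma_n(z).
\end{equation}
\end{thmA}

The domains may be unbounded, the degrees infinite and the sets $V_n(z)$ uncountable. The bounds in terms of $r_n(z)$ are best possible (Proposition~\ref{sharp}); we do not determine the best value of $C$. The test for contraction also holds for meromorphic functions and domains of any connectivity (Theorem~\ref{general}).

We note two consequences. First, the type depends on the visible singular values only up to a bounded hyperbolic error (see the remark after Lemma~\ref{areas}). Second, if the number of singular values in $U_n$ is bounded, then $U$ is contracting if and only if $\sum_n e^{-2\ell_n(z)}=\infty$, whatever the degrees are.

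We turn to rates of contraction. Following \cite{BEFRS}, we call $U$ \emph{strongly contracting} if there is $c<1$ such that $\dist_{U_n}(z_n,z'_n)=O(c^n)$ for all $z,z'\in U$, and \emph{super-contracting} if this holds for every $c>0$. Sufficient conditions for these properties are given in \cite[Theorem~B]{BEFRS}. The visible singular values give conditions that are necessary and sufficient.

\begin{thmB}[Rates of contraction]
Let $U$ be as in Theorem~A and, for $z\in U$, put
\[
A(z)=\liminf_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\Big(\sigma_k(z)+\log^+\frac1{\ell_k(z)}\Big)\in[0,\infty].
\]
Then $U$ is strongly contracting if and only if $\inf_UA>0$, and super-contracting if and only if $A\equiv\infty$.
\end{thmB}

\subsubsection*{The need for visibility}

One would prefer a test that uses just the set of singular values, or just the critical points. We determine how far this is possible. A Riemann map $\varphi_n:U_n\to\D$ is called \emph{normalized} if $\varphi_n(z_n)=0$. For $S\subset\D$ we put, as in \eqref{sigman},
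\[
\sigma(S)=\sup\Big\{\sum_{v\in E}e^{-2\dist_\D(0,v)}:E\subset S\text{ is separated}\Big\}.
\]
A bounded simply connected wandering domain \emph{has critical values} $(S_n)$ if, for some orbit and some normalized Riemann maps, $\varphi_{n+1}$ takes the set of critical values of $f:U_n\to U_{n+1}$ onto $S_n$ for all $n\ge0$.

\begin{thmC}[Types with prescribed critical values]
Let $(S_n)$ be finite subsets of $\D$. Put $L_n=\max_{v\in S_n}\dist_\D(0,v)$, with $L_n=\infty$ if $S_n=\emptyset$. There is a transcendental entire function with a bounded simply connected wandering domain that has critical values $(S_n)$ and is
\begin{itemize}
\item[\rm(a)] contracting, if and only if $\sum_n\sigma(S_n)=\infty$;
\item[\rm(b)] semi-contracting, if and only if $\sum_ne^{-2L_n}<\infty$ and infinitely many $S_n$ are non-empty;
\item[\rm(c)] eventually isometric, if and only if $S_n=\emptyset$ for all large $n$.
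\end{itemize}
In each case the domain can be chosen to be escaping, with any one of the three behaviours relative to the boundary.
\end{thmC}

So the critical values fail to decide the type exactly when $\sum e^{-2L_n}$ converges and $\sum\sigma(S_n)$ diverges. For instance, $S_n=\{0,1-2^{-n}\}$ gives a semi-contracting domain in which every $z_{n+1}$ is a critical value of $f|_{U_n}$.

For critical points the answer depends on the degrees. Let $t_n(z)$ be the hyperbolic distance in $U_n$ from $z_n$ to the set of critical points of $f$ in $U_n$.

\begin{thmD}[Critical points]
Let $(d_n)$ be a sequence of positive integers, and consider simply connected wandering domains for which $f:U_n\to U_{n+1}$ is proper of degree $d_n$ for all $n$.
\begin{itemize}
\item[\rm(a)] If $(d_n)$ is bounded, then such a domain is contracting if and only if $\sum_ne^{-2t_n(z)}=\infty$.
\item[\rm(b)] If $(d_n)$ is unbounded, then there are two entire functions with such domains, one contracting and one semi-contracting, for both of which $\sum_n\sum_c e^{-2\dist_{U_n}(z_n,c)}<\infty$, where $c$ runs over the critical points in $U_n$. Moreover, after normalized Riemann maps are applied, the critical points in the two $n$th domains can be paired so that the largest hyperbolic distance within a pair tends to $0$ as $n\to\infty$.
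\end{itemize}
\end{thmD}

\subsubsection*{Structure of the paper}
Section~2 contains the estimates for a single self map of the disk, which involve no dynamics. We deduce Theorems~A and~B in Section~3. In Section~4 we construct wandering domains with prescribed visible and hidden critical values, and in Section~5 we prove Theorems~C and~D.

\section{Inverse branches of self maps of the unit disk}

Throughout this section $g:\D\to\D$ is holomorphic and non-constant, $g(0)=0$ and $\lambda=\lambda(g)=|g'(0)|$. We write $a\asymp b$ if $C^{-1}a\le b\le Ca$, where $C$ denotes an absolute constant that may change from line to line. For a simply connected domain $\Omega\subset\D$ containing $0$, the \emph{conformal radius} $\rad\Omega$ is $|\varphi'(0)|$, where $\varphi:\D\to\Omega$ is conformal and $\varphi(0)=0$. For $v\in\D\setminus\{0\}$, let $I_v=\{tv:1\le t<1/|v|\}$ be the radial slit with tip $v$.

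Suppose that $\lambda>0$ and let $\psi$ be the germ of $g^{-1}$ that fixes $0$. The star $\Omega(g)$ is the set of $w\in\D$ such that $\psi$ continues analytically along $[0,w]$ with values in $\D$. It is a starlike domain on which $\psi$ is holomorphic and $g\circ\psi=\mathrm{id}$. In particular $\psi$ is univalent. Let $V(g)$ be the set of $v\in\D\setminus\Omega(g)$ with $[0,v)\subset\Omega(g)$, so that
\[
\D\setminus\Omega(g)=\bigcup_{v\in V(g)}I_v .
\]
We put
\[
r(g)=\rad\Omega(g),\qquad \sigma(g)=\sigma(V(g)),\qquad \ell(g)=\dist_\D(0,V(g)).
\]
If $\lambda=0$, we set $V(g)=\{0\}$ and $r(g)=0$. If $g$ is a finite Blaschke product, it is a covering over the complement of its set $\CV(g)$ of critical values in $\D$, and so $V(g)\subset\CV(g)$.

Landau's theorem states that $g$ is univalent in the disk about $0$ of radius
\begin{equation}\label{landau}
x=\frac{\lambda}{1+\sqrt{1-\lambda^2}},
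\end{equation}
and that the image of this disk contains $\{|w|<x^2\}$; see \cite{Xu}, where it is also shown that $g$ is starlike there. If $\lambda=1-\varepsilon$, the radius $x^2$ falls short of $1$ by a multiple of $\sqrt\varepsilon$. The next result shows that the conformal radius of the whole star falls short by at most $2\varepsilon$.

\begin{thm}[Conformal radius of the star]\label{star}
We have $\lambda(g)^2\le r(g)\le\lambda(g)$.
\end{thm}

The auxiliary function $\omega$ in the proof is the \emph{fixed point function} of Mej\'ia and Pommerenke \cite{MP}, who showed that it is starlike. Functions of this kind also occur as subordination functions in free probability \cite{BB}. The point here is that $g\circ\omega$ parametrizes a starlike domain on which $g$ can be inverted. We include all the details.

\begin{proof}
The cases $\lambda=0$ and $\lambda=1$ are trivial, so let $0<\lambda<1$. If $\varphi:\D\to\Omega(g)$ is conformal and fixes $0$, then Schwarz's Lemma for $\psi\circ\varphi$ gives $r(g)\le\lambda$.

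For the lower bound write $g(z)=zk(z)$, where $k:\D\to\D$ is holomorphic and $|k(0)|=\lambda$. Fix $\zeta\in\D$. By Rouch\'e's theorem on the circles $|z|=t$, $|\zeta|<t<1$, the function $z-\zeta k(z)$ has exactly one zero $\omega(\zeta)$ in $\D$, and this zero is simple. Hence $\omega:\D\to\D$ is holomorphic, $\omega(0)=0$, and
\begin{equation}\label{fixed}
\omega(\zeta)=\zeta k(\omega(\zeta)).
\end{equation}
The function $k\circ\omega$ has no zeros, since $k(\omega(\zeta))=0$ would give $\omega(\zeta)=0$ and then $k(0)=0$.

The self map $z\mapsto\zeta k(z)$ of $\D$ is not an automorphism. By the Schwarz--Pick Lemma, its multiplier $\mu(\zeta)=\zeta k'(\omega(\zeta))$ at the fixed point $\omega(\zeta)$ satisfies $|\mu(\zeta)|<1$. Differentiating \eqref{fixed} gives $(1-\mu)\omega'=k\circ\omega$.

Now put
\[
F(\zeta)=g(\omega(\zeta))=\zeta\,k(\omega(\zeta))^2 .
\]
Then $F(0)=0$, $|F'(0)|=\lambda^2$, and
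\[
\frac{\zeta F'(\zeta)}{F(\zeta)}=1+\frac{2\zeta k'(\omega(\zeta))\,\omega'(\zeta)}{k(\omega(\zeta))}=\frac{1+\mu(\zeta)}{1-\mu(\zeta)}.
\]
This has positive real part, so $F$ maps $\D$ univalently onto a starlike domain \cite[Theorem~2.10]{Duren}. On this domain $\omega\circ F^{-1}$ is a holomorphic right inverse of $g$ that fixes $0$. Hence $F(\D)\subset\Omega(g)$, and $r(g)\ge|F'(0)|=\lambda^2$.
\end{proof}

We shall use the following family several times.

\begin{ex}\label{family}
For an integer $m\ge1$ and $0<\lambda<1$, let
\[
b_{m,\lambda}(z)=z\,\frac{z^m+\lambda}{1+\lambda z^m}.
\]
With $u=z^m$, we have $zb_{m,\lambda}'(z)/b_{m,\lambda}(z)=1+m(1-\lambda^2)u/\big((u+\lambda)(1+\lambda u)\big)$. So the critical points in $\D$ are the $m$ solutions of $z^m=-x$, where $x\in(0,1)$ is given by
\begin{equation}\label{crit}
x+\frac1x=\frac{1+\lambda^2+m(1-\lambda^2)}{\lambda}.
\end{equation}
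If $m=1$, then $x$ is the number in \eqref{landau} and the critical value is $v=-x^2$. The star is $\D\setminus I_v$, and its conformal radius is $4|v|/(1+|v|)^2=\lambda^2$. Thus the lower bound in Theorem~\ref{star} is attained.

Composing with rotations, we obtain for each $u\in\D\setminus\{0\}$ a Blaschke product $q_u$ of degree two with
\begin{equation}\label{qu}
q_u(0)=0,\qquad \CV(q_u)=\{u\},\qquad \lambda(q_u)=\frac{2\sqrt{|u|}}{1+|u|}.
\end{equation}
\end{ex}

Next we pass from the conformal radius to the sum $\sigma$. Let $N_K(S)=\{w\in\D:\dist_\D(w,S)\le K\}$, and let $\area$ denote Euclidean area. We use the following theorem of Rohde and Wong.

\begin{lem}[{\cite[Theorem~1.2]{RW}}]\label{RW}
If $B\subset\{1/2<|w|<1\}$ and $\D\setminus B$ is a simply connected domain, then $-\log\rad(\D\setminus B)\asymp\area N_1(B)$.
\end{lem}

\begin{lem}[Sums and areas]\label{areas}\
\begin{itemize}
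\item[\rm(a)] For every $S\subset\D$ we have $\sigma(S)\le C\area N_1(S)$. In particular, $\sigma(S)\le C$.
\item[\rm(b)] If $T\subset\D\setminus\{0\}$, $B=\bigcup_{v\in T}I_v$ and $K\ge1$, then $\area N_K(B)\le C_K\,\sigma(T)$, where $C_K$ depends only on $K$.
\end{itemize}
\end{lem}

\begin{proof}
We have $e^{-\dist_\D(0,v)}=(1-|v|)/(1+|v|)\asymp1-|v|$. Also, a hyperbolic disk of fixed radius about $v$ is a Euclidean disk whose radius and distance from $\partial\D$ are comparable to $1-|v|$.

If $E\subset S$ is separated, then the hyperbolic disks of radius $1/2$ about its points are disjoint and lie in $N_1(S)$. This proves (a).

For (b), let $E$ be a maximal separated subset of $T$, and let $w\in N_K(B)$. There are $v\in T$, $w'\in I_v$ and $a\in E$ with $\dist_\D(w,w')<K+1$ and $\dist_\D(v,a)<1$. Both $|w'-v|$ and $1-|w'|$ are at most $1-|v|\le C(1-|a|)$. Hence $|w-a|\le C_K(1-|a|)$. So $N_K(B)$ is covered by Euclidean disks of total area at most $\pi C_K^2\sum_{a\in E}(1-|a|)^2$, which gives (b).
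\end{proof}

\begin{rem*}
If $S\subset N_K(T)$, then $\sigma(S)\le C'_K\,\sigma(T)$. This follows from (a) and (b) if $0\notin T$, and from $\sigma(T)\ge1$ otherwise. So moving the points of a set by a bounded hyperbolic distance changes $\sigma$ by a bounded factor.
\end{rem*}

\begin{thm}[Distortion and visible singular values]\label{compare}
We have
\[
1-\lambda(g)\asymp\sigma(g)\qquad\text{and}\qquad\log\frac1{\lambda(g)}\asymp\sigma(g)+\log^+\frac1{\ell(g)}.
\]
\end{thm}

\begin{proof}
We omit $g$ from the notation. If $\lambda=0$, then $\sigma=1$ and $\ell=0$. If $V=\emptyset$, then $r=\lambda=1$ and $\sigma=0$. The claims hold in both cases. Otherwise let $\delta\in(0,1)$ be the smallest modulus of a point of $B=\D\setminus\Omega$. It is attained at a point of $V$, so $\ell=\log((1+\delta)/(1-\delta))$. Clearly $\delta\le r\le\lambda$.

Suppose first that $\delta>1/2$. Then $\ell>1$ and $\lambda>1/2$. Theorem~\ref{star} and Lemmas~\ref{RW} and~\ref{areas} give
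\[
1-\lambda\asymp\log\frac1\lambda\asymp\log\frac1r\asymp\area N_1(B)\asymp\sigma,
\]
as required.

Now suppose that $\delta\le1/2$. Then $1/9\le e^{-2\ell}\le\sigma\le C$ and $\ell\asymp\delta$, so $\sigma+\log^+(1/\ell)\asymp\log(1/\delta)$. After a rotation we have $\delta\notin\Omega$. The image of $\Omega$ under the univalent map $w\mapsto w/(1+w)^2$ then omits $\delta/(1+\delta)^2$. By Theorem~\ref{star} and Koebe's one-quarter theorem,
\[
\delta^2\le\lambda^2\le r\le\frac{4\delta}{(1+\delta)^2}\le\min\Big\{4\delta,\frac89\Big\}.
\]
Hence $1-\lambda\asymp1\asymp\sigma$ and $\log(1/\lambda)\asymp\log(1/\delta)$.
\end{proof}

\section{Geometric classification: Proof of Theorems A and B}

Fix $z\in U$, choose normalized Riemann maps $\varphi_n:U_n\to\D$, and put
\begin{equation}\label{gn}
g_n=\varphi_{n+1}\circ f\circ\varphi_n^{-1},\qquad G_n=g_{n-1}\circ\dots\circ g_0=\varphi_n\circ f^n\circ\varphi_0^{-1}.
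\end{equation}
These are non-constant self maps of $\D$ that fix $0$.

\subsection{Proof of Theorem A}
The map $\varphi_{n+1}$ sends the geodesic rays from $z_{n+1}$ to the radii of $\D$. Since the Fatou set is completely invariant, the branch of $f^{-1}$ taking $z_{n+1}$ to $z_n$ keeps its values in $U_n$ when it is continued within $U_{n+1}$. Therefore $\varphi_{n+1}(V_n(z))=V(g_n)$, and
\[
\lambda_n(z)=\lambda(g_n),\quad r_n(z)=r(g_n),\quad\sigma_n(z)=\sigma(g_n),\quad\ell_n(z)=\ell(g_n).
\]
So \eqref{main} follows from Theorems~\ref{star} and~\ref{compare}. By \eqref{main}, the series $\sum\sigma_n(z)$ and $\sum(1-\lambda_n(z))$ converge or diverge together, and $V_n(z)=\emptyset$ if and only if $\lambda_n(z)=1$. Now (1) and (3) follow from \eqref{old}, and (2) is the remaining case. \qed

\subsection{Rates of contraction: Proof of Theorem B}
We claim that, for each $\kappa>0$, the following are equivalent:
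\begin{itemize}
\item[(i)] $\limsup_n n^{-1}\log\dist_{U_n}(f^n(\zeta),f^n(\zeta'))\le-\kappa$ for all $\zeta,\zeta'\in U$;
\item[(ii)] $\liminf_n n^{-1}\sum_{k<n}\log(1/\lambda_k(\zeta))\ge\kappa$ for all $\zeta\in U$.
\end{itemize}
Put $u_n=n^{-1}\log|G_n|$ and $v_n=n^{-1}\log|G_n'|$. These functions are subharmonic in $\D$ and locally uniformly bounded above. Since $|G_n(w)|\le|w|$, the triangle inequality shows that (i) is equivalent to $\limsup u_n\le-\kappa$ on $\D$. By the chain rule,
\[
\prod_{k<n}\lambda_k(\zeta)=|G_n'(w)|\,\frac{1-|w|^2}{1-|G_n(w)|^2},\qquad w=\varphi_0(\zeta),
\]
and the last factor lies between $1-|w|^2$ and $1$. So (ii) is equivalent to $\limsup v_n\le-\kappa$ on $\D$.

By Hartogs' lemma \cite[Theorem~1.6.13]{Hor}, for such a sequence of subharmonic functions the pointwise bound $\limsup u_n\le-\kappa$ implies that $\limsup_n\max_Ku_n\le-\kappa$ for every compact $K\subset\D$, and similarly for $v_n$. The locally uniform bound for $u_n$ implies that for $v_n$ by Cauchy's estimate. The converse follows by integration from $0$. This proves the claim.

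The domain $U$ is strongly contracting if and only if (i) holds for some $\kappa>0$, and super-contracting if and only if (i) holds for every $\kappa>0$. By Theorem~\ref{compare}, the lower limit in (ii) lies between $C^{-1}A(\zeta)$ and $CA(\zeta)$. Theorem~B follows. \qed

\subsection{Domains of arbitrary connectivity}
The trichotomy of \cite{BEFRS} can fail for multiply connected domains \cite{Fer}. The test for contraction survives, provided that visibility and separation are understood in the universal cover. The next statement covers all wandering domains of meromorphic functions, as well as periodic Fatou components. The passage to the universal cover is the one used in \cite{Fer,FR}.

\begin{thm}\label{general}
Let $f_n:U_n\to U_{n+1}$, $n\ge0$, be non-constant holomorphic maps between hyperbolic plane domains, and let $F_n=f_{n-1}\circ\dots\circ f_0$. Fix $z\in U_0$ and universal coverings $\pi_n:\D\to U_n$ with $\pi_n(0)=F_n(z)$. Let $g_n$ be the lift of $f_n$ that fixes $0$. Then
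\[
\dist_{U_n}(F_n(\zeta),F_n(\zeta'))\to0\ \text{ for all }\zeta,\zeta'\in U_0\quad\iff\quad\sum_n\sigma(g_n)=\infty.
\]
\end{thm}

\begin{proof}
Let $G_n=g_{n-1}\circ\dots\circ g_0$. By \cite[Theorem~2.1]{BEFRS}, if $\sum(1-\lambda(g_n))=\infty$ then $G_n\to0$ in $\D$, and otherwise $G_n(w)\not\to0$ for each $w$ that is not a zero of any $G_n$. By Theorem~\ref{compare}, the first case occurs exactly when $\sum\sigma(g_n)=\infty$. In that case all the distances tend to $0$, since $\pi_n$ does not increase distances.

In the second case a subsequence of $(G_n)$ has a non-constant limit. By Hurwitz's theorem there is $\varepsilon>0$ such that $G_n(\{|w|\le1/2\})$ contains the hyperbolic disk of radius $2\varepsilon$ about $0$ for infinitely many $n$. This disk projects onto the metric ball of radius $2\varepsilon$ about $F_n(z)$. That ball contains a point at distance $\varepsilon$ from its centre, because $U_n$ has infinite hyperbolic diameter. So the continuous functions $\zeta\mapsto\dist_{U_n}(F_n(\zeta),F_n(z))$ do not tend to $0$ uniformly on $\pi_0(\{|w|\le1/2\})$. They decrease with $n$, so by Dini's theorem they do not tend to $0$ pointwise.
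\end{proof}

\section{Constructing wandering domains with prescribed critical values}

\subsection{From Blaschke products to wandering domains}
We use the following result of Evdoridou, Mart\'i-Pete and Rempe \cite[Theorems~1.1 and~1.5]{EMR}. Let $X_n$, $n\ge0$, be disjoint compact sets that tend to $\infty$ and whose union $X$ has connected complement. Let $P_n\subset X_n$ be finite and $\varepsilon_n>0$. Let $\Phi$ be holomorphic near $X$, with $\Phi(X_n)\subset X_{n+1}$ and $\Phi(\partial X_n)\subset\partial X_{n+1}$. Then there are a transcendental entire function $f$ and a diffeomorphism $\theta$ of $\C$ such that $f\circ\theta=\theta\circ\Phi$ on $X$, and $\partial\theta(X)$ lies in the Julia set of $f$. Moreover, $\theta$ is conformal in the interior of $X$, fixes each point of $P_n$, and satisfies $|\theta(z)-z|\le\varepsilon_n$ on $X_n$.

\begin{lem}\label{realize}
Let $(b_n)$ be finite Blaschke products that fix $0$. There is a transcendental entire function with a bounded, simply connected, escaping wandering domain for which the maps in \eqref{gn} can be taken to be $g_n=b_n$. Any one of the three behaviours relative to the boundary can be prescribed.
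\end{lem}

\begin{proof}
Take $s_n\in(0,1]$ and put $T_n(w)=4n+s_nw$. Apply the result above with $X_n=T_n(\overline\D)$, $P_n=\{4n\}$, $\varepsilon_n=s_n/2$ and $\Phi=T_{n+1}\circ b_n\circ T_n^{-1}$ near $X_n$. The iterates of $f$ tend to $\infty$ uniformly on $U_n=\theta(T_n(\D))$, and $\partial U_n$ lies in the Julia set. So the $U_n$ form an orbit of wandering domains, and we take $z=0$ and $\varphi_n=(\theta\circ T_n)^{-1}$. The Euclidean distance from $z_n=4n$ to $\partial U_n$ lies in $[s_n/2,3s_n/2]$, so its behaviour is prescribed by the choice of $(s_n)$.
\end{proof}

\subsection{Visible and hidden critical values}
Composing with one of the maps $q_u$ in \eqref{qu} adds a single critical value, and we can choose whether or not it is visible.

\begin{lem}\label{step}
Let $b$ be a finite Blaschke product with $b(0)=0$ and $b'(0)\ne0$, with star $\Omega$ and inverse branch $\psi$. Let $u\in\D\setminus\{0\}$ and $\tilde b=b\circ q_u$. Then $\CV(\tilde b)=\CV(b)\cup\{b(u)\}$, and
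\begin{itemize}
\item[\rm(a)] if $u\notin\psi(\Omega)$, then $\Omega(\tilde b)=\Omega$;
\item[\rm(b)] if $u=\psi(v)$ with $v\in\Omega$, then $\Omega(\tilde b)=\Omega\setminus I_v$.
\end{itemize}
\end{lem}

\begin{proof}
The first statement follows from the chain rule. Let $\tilde\psi$ be the inverse branch of $\tilde b$. Then $q_u\circ\tilde\psi$ continues $\psi$ to $\Omega(\tilde b)$, so $\Omega(\tilde b)\subset\Omega$.

Let $\Omega'=\Omega$ in case (a), and $\Omega'=\Omega\setminus I_v$ in case (b). This is a starlike domain, and $\psi(\Omega')$ is simply connected and omits $u$. Hence the branch of $q_u^{-1}$ that fixes $0$ is holomorphic on $\psi(\Omega')$, and $\Omega'\subset\Omega(\tilde b)$. This proves (a).

For (b) it remains to show that $v\notin\Omega(\tilde b)$. Otherwise $q_u(\tilde\psi(v))=u$, so $\tilde\psi(v)$ is the critical point of $q_u$. Then $\tilde b'(\tilde\psi(v))=0$, which contradicts $\tilde b\circ\tilde\psi=\mathrm{id}$.
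\end{proof}

\begin{prop}\label{prescribe}
Let $S\subset\D$ be finite, and let $T$ be a non-empty subset of $S\setminus\{0\}$ with at most one point on each radius. Then there is a finite Blaschke product $b$ with $b(0)=0$, $\CV(b)=S$ and $V(b)=T$.
\end{prop}

\begin{proof}
Start with the identity map and apply Lemma~\ref{step}(b) once for each $v\in T$. This gives a product $b$ of degree at least two with $\CV(b)=V(b)=T$.

Now let $v\in S\setminus\CV(b)$. Then $v$ has at least two distinct preimages under $b$, and at most one of them lies in $\psi(\Omega(b))$. Choose a preimage $u\notin\psi(\Omega(b))$, so that in particular $u\neq0$. By Lemma~\ref{step}(a), replacing $b$ by $b\circ q_u$ adds $v$ to the critical values and leaves the star unchanged. We repeat this until $S$ is exhausted.
\end{proof}

The same operation shows that the first pair of inequalities in \eqref{main} cannot be improved, even for bounded domains with one visible singular value at each step.

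\begin{prop}[Sharpness]\label{sharp}
Let $0<r<\lambda\le\sqrt r<1$. There is a transcendental entire function with a bounded simply connected wandering domain and an orbit in it such that, for all $n$, the set $V_n(z)$ is a single point, $r_n(z)=r$ and $\lambda_n(z)=\lambda$.
\end{prop}

\begin{proof}
Let $\Omega$ be the star of $b_{1,\sqrt r}$. This is a disk with one slit, and $\rad\Omega=r$. For a finite Blaschke product $b$ with star $\Omega$, put $p(b)=\rad\psi(\Omega)=r/\lambda(b)$. By Lemma~\ref{realize}, it suffices to show that $p$ takes every value in $[\sqrt r,1)$. The value $\sqrt r$ is taken by $b_{1,\sqrt r}$.

Suppose that $p=p(b)<1$, and let $t\in[p,1)$. The simply connected domain $\psi(\Omega)$ cannot contain the circle $|u|=t$, for its conformal radius would then exceed $t$. So we can apply Lemma~\ref{step}(a) with $|u|=t$. By \eqref{qu},
\[
p(b\circ q_u)=p\,\frac{1+t}{2\sqrt t}.
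\]
Thus every value in $(p,h(p)]$ is taken, where $h(p)=\sqrt p\,(1+p)/2$. Since $p<h(p)<1$ on $(0,1)$, the iterates of $h$ increase to $1$, and the result follows.
\end{proof}

\section{Critical values and critical points: Proof of Theorems C and D}

\subsection{Proof of Theorem C}
Suppose that $U$ is bounded and has critical values $(S_n)$. Then each $g_n$ is a finite Blaschke product with $\CV(g_n)=S_n$, so $V(g_n)\subset S_n$. If $S_n\ne\emptyset$, then $\lambda(g_n)<1$, and so $V(g_n)\neq\emptyset$. Hence
\[
e^{-2L_n}\le\sigma(g_n)\le\sigma(S_n).
\]
The necessity of the conditions in (a), (b) and (c) now follows from Theorem~A.

For sufficiency, we attach to each finite set $S\subset\D$ two finite Blaschke products $b_S^-$ and $b_S^+$ that fix $0$ and have critical value set $S$. If $S=\emptyset$, both are the identity, and if $S=\{0\}$, both are $z^2$. In all other cases, $b_S^-$ is given by Proposition~\ref{prescribe}, with $T$ consisting of one point of $S$ of largest modulus. If $0\in S$, we put $b_S^+(z)=b_S^-(z^2)$, so that $\sigma(b_S^+)=1$. If $0\notin S$, we obtain $b_S^+$ from Proposition~\ref{prescribe}, with $T$ consisting of the innermost point of $S$ on each radius that meets $S$. Then $S\subset\bigcup_{v\in T}I_v$. By construction and Lemma~\ref{areas}, we have in all cases
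\[
\sigma(b_{S_n}^-)=e^{-2L_n}\qquad\text{and}\qquad\sigma(b_{S_n}^+)\ge C^{-1}\sigma(S_n).
\]
Apply Lemma~\ref{realize} to $(b_{S_n}^+)$ in case (a), and to $(b_{S_n}^-)$ in cases (b) and (c). By Theorem~A, the resulting wandering domain has the required type. \qed

\subsection{Proof of Theorem D}
Part (a) follows from \eqref{old} and the next lemma, since steps of degree one contribute to neither series.

\begin{lem}
Let $b$ be a Blaschke product of degree $d\ge2$ with $b(0)=0$. Let $\lambda=|b'(0)|$, and let $t$ be the hyperbolic distance from $0$ to the nearest critical point. Then
\[
e^{-2t}\le1-\lambda\le Cd^3e^{-2t}.
\]
\end{lem}

\begin{proof}
Let $c$ be a nearest critical point. By Landau's theorem, $|c|$ is at least the number in \eqref{landau}. That is, $\lambda\le2|c|/(1+|c|^2)=\tanh t$, which gives the first inequality.

For the second we may assume that $t\ge1$. Let $0,a_1,\dots,a_{d-1}$ be the zeros of $b$, where $0<|a_1|\le\dots\le|a_{d-1}|$. Then $1-\lambda=1-\prod_j|a_j|\le d(1-|a_1|)$. On the unit circle,
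\[
|b'(\zeta)|=1+\sum_{j}\frac{1-|a_j|^2}{|\zeta-a_j|^2}\ge|\beta'(\zeta)|,\qquad\text{where }\ \beta(z)=z\,\frac{z-a_1}{1-\overline{a_1}z}.
\]
By Example~\ref{family}, the critical point of $\beta$ has modulus $|a_1|/(1+\sqrt{1-|a_1|^2})$. Jensen's formula for $\beta'$ and $b'$ now gives
\[
\log\big(1+\sqrt{1-|a_1|^2}\big)\le\frac1{2\pi}\int_0^{2\pi}\log|b'(e^{i\theta})|\,d\theta\le\log\lambda+(d-1)\log\frac1{|c|}\le Cde^{-t}.
\]
Hence $1-|a_1|\le Cd^2e^{-2t}$, as required.
\end{proof}

For part (b) we use Example~\ref{family}. The $m$ critical points of $b_{m,\lambda}$ lie on radii that do not depend on $\lambda$, at a common hyperbolic distance $t(m,\lambda)$ from $0$. By \eqref{crit}, $t(m,\lambda)\to\infty$ as $\lambda\to1$ with $m$ fixed. If instead $\lambda$ is fixed and $m\to\infty$, then $\log(1/x)=\log m+O(1)$. Since the critical points have modulus $x^{1/m}$, we obtain
\begin{equation}\label{tml}
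t(m,\lambda)=\log\coth\frac{\log(1/x)}{2m}=\log\frac{2m}{\log m}+o(1).
\end{equation}
The main term does not depend on $\lambda$.

Put $m_n=d_n-1$. As $(m_n)$ is unbounded, \eqref{tml} allows us to choose $n_1<n_2<\cdots$ such that $m=m_{n_k}$ is positive and satisfies
\[
|t(m,1/2)-t(m,1-2^{-k})|\le2^{-k}\qquad\text{and}\qquad m\,e^{-2t(m,1/2)}\le2^{-k}.
\]
For $n=n_k$, let $b_n=b_{m_n,1/2}$ and $\tilde b_n=b_{m_n,1-2^{-k}}$. For every other $n$ with $d_n\ge2$, let $b_n=\tilde b_n=b_{m_n,\lambda}$, where $\lambda$ is so close to $1$ that $1-\lambda\le2^{-n}$ and $m_ne^{-2t(m_n,\lambda)}\le2^{-n}$. If $d_n=1$, let both maps be the identity.

Apply Lemma~\ref{realize} to each of the two sequences. The statements about critical points hold by construction. We have $\sum(1-\lambda(b_n))=\infty$, whereas $\sum(1-\lambda(\tilde b_n))$ converges and has infinitely many non-zero terms. By \eqref{old}, the first wandering domain is contracting and the second is semi-contracting. \qed

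\end{document}
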